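\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathcal{S}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\PP}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fall}[1]{^{\underline{#1}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{On the Joint Asymptotic Normality of Permutation Pattern Counts via Independent Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the numbers of occurrences of fixed patterns in a uniformly random permutation of length $n$. Janson, Nakamura and Zeilberger proved that these numbers are jointly asymptotically normal, with explicit covariances and with convergence of all joint moments. We give a short proof of the full statement. After centering and scaling, a pattern count is the conditional expectation of a sum of independent variables, obtained by counting only inside disjoint blocks. The count and the sum have the same limiting variance, hence the same limit law, and Jensen's inequality then controls all moments at once. No limit theorem for dependent variables is used, and no moment beyond the second is computed.
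\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\SG_n$ be the set of permutations of $[n]$. Replacing each term of a sequence of $k$ distinct real numbers by its rank gives an element of $\SG_k$, the \emph{reduction} of the sequence. An \emph{occurrence} of a pattern $\sigma\in\SG_k$ in $\pi\in\SG_n$ is a subsequence of $\pi$ whose reduction is $\sigma$, and $N_\sigma(\pi)$ is the number of occurrences. When $\pi$ is uniformly random in $\SG_n$, we write
\[
X_{\sigma,n}:=N_\sigma(\pi).
\]
The problem is to describe the joint law of these variables for fixed patterns and large $n$.

For $\sigma=21$ we are counting inversions, and asymptotic normality is classical \cite[Section X.6]{Feller}. B\'ona \cite{Bona} proved it for any single pattern, using Janson's criterion for dependency graphs \cite{Janson}, and Burstein and H\"ast\"o \cite{BH} computed limiting covariances. Janson, Nakamura and Zeilberger \cite[Theorem 4.1]{JNZ} then proved joint asymptotic normality together with convergence of all joint moments. Their proof has two parts. Convergence in distribution comes from Hoeffding's projection theorem for $U$-statistics \cite{H48}. The moments are bounded separately, by examining how any number of occurrences can overlap.

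Several other treatments have followed. Hofer \cite{Hofer} handles vincular patterns by Stein's method and by cumulants, and F\'eray, M\'eliot and Nikeghbali \cite{FMN} obtain finer estimates from cumulant bounds. Dimitrov and Khare \cite{DK} give another proof of the variance bound in B\'ona's argument, and Even-Zohar \cite{EZ} studies the linear combinations whose limit is degenerate. For permutations sampled from a general permuton, see Baringhaus and Gr\"ubel \cite{BG}, who again use the projection, and the survey of Borga, F\'eray and Winkler \cite{BFW}.

Here we prove the theorem of \cite{JNZ} with one construction that serves for both the distribution and the moments. We divide the entries of $\pi$ at random into blocks of size about $n^{1/3}$ and count only the occurrences inside a block. With suitable normalizations, this gives a sum $T$ of independent variables, and the full count $S$ satisfies
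\[
S=\E[T\mid\pi].
\]
The variances of $S$ and $T$ have the same limit, so $\E(T-S)^2\to0$. Moreover, $\E e^{\pm S}\le\E e^{\pm T}$ by Jensen's inequality. The direction of the conditioning is what shortens the proof. In the projection method the approximating sum is built from conditional expectations of the count, so Jensen's inequality points the wrong way and the moments need a second argument.

The ingredients have a history. Hoeffding \cite[Section 5]{H63} combined disjoint blocks with Jensen's inequality to prove tail bounds for $U$-statistics. The sum $T$ is an incomplete $U$-statistic in the sense of Blom \cite{Blom}, and the variance identity \eqref{pyth} below is standard for such statistics. Lin and Xi \cite{LX} and Chen and Peng \cite{CP} study block averages as inexpensive substitutes for a full statistic whose limit theory is already known. We go in the opposite direction, and derive the limit theory from the blocks. We have not seen this proof elsewhere. The random points and the covariance calculation, on the other hand, are essentially those of \cite{H48,JNZ}; we include the details.

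Section~\ref{SECpoints} sets up the random points and proves the conditioning identity. Section~\ref{SECnormal} states and proves the theorem, and Section~\ref{SECconcl} comments on the scope of the method.

\section{Sampling with random points}\label{SECpoints}

Let $W_1,W_2,\dots$ be independent uniform points in $[0,1]^2$. Almost surely no two of them share a coordinate. For a finite set $B$ of indices, list the points $W_j$, $j\in B$, from left to right, and let $\pi_B$ be the reduction of their heights. Given the unordered set of their first coordinates and the unordered set of their second coordinates, all $|B|!$ ways of matching the two sets are equally likely. Hence
\begin{equation}\label{unif}
\text{$\pi_B$ is uniform in $\SG_{|B|}$ and independent of these two sets.}
\end{equation}
Disjoint index sets give independent permutations. From now on, $\pi:=\pi_{[n]}$.

Let $\sigma\in\SG_k$. Its occurrences in $\pi_B$ correspond to the $k$-subsets $I\subseteq B$ with $\pi_I=\sigma$. Put $\xi_\sigma(I):=\ind{\pi_I=\sigma}-1/k!$. For $|B|=b\ge k$, define
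\begin{equation}\label{D}
D_\sigma(B):=\frac{N_\sigma(\pi_B)-\E N_\sigma(\pi_B)}{b\fall{k}}
=\frac1{k!}\binom bk^{-1}\sum_{I\subseteq B,\ |I|=k}\xi_\sigma(I),
\end{equation}
where $b\fall{k}=b(b-1)\cdots(b-k+1)$. This is a function of $\pi_B$, with mean $0$ and absolute value at most $1$.

\begin{lemma}\label{L1}
If $B\subseteq[n]$ and $|B|\ge k$, then $\E[D_\sigma(B)\mid\pi]=D_\sigma([n])$.
\end{lemma}

\begin{proof}
Relabeling $W_1,\dots,W_n$ changes neither their joint law nor $\pi$. Thus $\E[\xi_\sigma(I)\mid\pi]$ is the same for all $k$-subsets $I\subseteq[n]$. Since $k!\,D_\sigma(B)$ is an average of such $\xi_\sigma(I)$, the variable $\E[D_\sigma(B)\mid\pi]$ does not depend on $B$. Now take $B=[n]$.
\end{proof}

\section{Joint asymptotic normality through blocks}\label{SECnormal}

We describe the limit in the notation of \cite{JNZ}. For a pattern $\sigma$ of length $|\sigma|=k\ge1$, and for $1\le i\le k$, let
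\begin{align}
g_{k,i}(x)&:=\binom{k-1}{i-1}x^{i-1}(1-x)^{k-i},\label{g}\\
G_\sigma(x,y)&:=\frac1{(k-1)!^2}\left(\sum_{i=1}^k g_{k,i}(x)\,g_{k,\sigma(i)}(y)-\frac1k\right).\label{G}
\end{align}
Let $(Z_\sigma)$ be a centered Gaussian family, indexed by all patterns, whose covariances form the Gram matrix
\begin{equation}\label{Sigma}
\Sigma_{\sigma,\tau}:=\int_0^1\!\!\int_0^1 G_\sigma(x,y)\,G_\tau(x,y)\,\mathrm dx\,\mathrm dy.
\end{equation}

\begin{theorem}[Janson, Nakamura and Zeilberger]\label{T1}
Let $\mathcal F$ be a finite set of patterns, of arbitrary lengths. As $n\to\infty$,
\begin{equation}\label{t1a}
\left(\frac{X_{\sigma,n}-\E X_{\sigma,n}}{n^{|\sigma|-1/2}}\right)_{\sigma\in\mathcal F}
\dto (Z_\sigma)_{\sigma\in\mathcal F},
\qquad\text{where}\quad \E X_{\sigma,n}=\frac1{|\sigma|!}\binom n{|\sigma|},
\end{equation}
and every joint moment of the left-hand vector tends to the corresponding moment of the limit. In particular, for any two patterns,
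\begin{equation}\label{t1b}
\frac{\Cov(X_{\sigma,n},X_{\tau,n})}{n^{|\sigma|+|\tau|-1}}\to\Sigma_{\sigma,\tau}.
\end{equation}
\end{theorem}

We make two comments before the proof. First, the formula for the mean is immediate from \eqref{unif}. The $\sigma$-coordinate in \eqref{t1a} is $\sqrt n\,D_\sigma([n])$ times the deterministic factor $n\fall{|\sigma|}/n^{|\sigma|}$, which tends to $1$. We may therefore work with $\sqrt n\,D_\sigma([n])$ instead.

Second, we use two textbook limit theorems \cite[Sections 25 and 29]{Bill}. One is L\'evy's continuity theorem: random vectors converge in distribution to $V$ if their characteristic functions converge pointwise to that of $V$. The other is that $V_n\dto V$ and $\sup_n\E V_n^2<\infty$ imply $\E V_n\to\E V$, for real random variables.

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Covariances.} Let $|\sigma|=|I|=k$ and $j\in I$, and condition on $W_j=(x,y)$. Among the points indexed by $I$, the point $W_j$ is $i$th from the left and $\sigma(i)$th from below with probability $g_{k,i}(x)g_{k,\sigma(i)}(y)$. In that case $\pi_I=\sigma$ exactly when the other $k-1$ points form the pattern left by deleting the $i$th entry of $\sigma$. By \eqref{unif}, this has conditional probability $1/(k-1)!$. Summing over $i$ and subtracting $1/k!$ gives
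\begin{equation}\label{one}
\E[\xi_\sigma(I)\mid W_j]=(k-1)!\,G_\sigma(W_j).
\end{equation}
If $|\tau|=\ell$, then $\Cov(X_{\sigma,n},X_{\tau,n})$ is the sum of $\E[\xi_\sigma(I)\xi_\tau(J)]$ over all $k$-subsets $I$ and $\ell$-subsets $J$ of $[n]$. Disjoint pairs contribute $0$, and the pairs with $|I\cap J|\ge2$ contribute $O(n^{k+\ell-2})$ in total. If $I\cap J=\{j\}$, the two factors are independent given $W_j$, so by \eqref{one} the term equals $(k-1)!\,(\ell-1)!\,\Sigma_{\sigma,\tau}$. There are
\[
n\binom{n-1}{k-1}\binom{n-k}{\ell-1}\sim\frac{n^{k+\ell-1}}{(k-1)!\,(\ell-1)!}
\]
such pairs, which proves \eqref{t1b}.

\medskip
\emph{Blocks.} Fix real numbers $c_\sigma$, $\sigma\in\mathcal F$, and let $K$ be the greatest length of a pattern in $\mathcal F$. For $|B|\ge K$ put $D(B):=\sum_\sigma c_\sigma D_\sigma(B)$. Let
\[
S_n:=\sqrt n\,D([n]),\qquad v_n:=\E S_n^2,\qquad v:=\Var\Bigl(\sum_\sigma c_\sigma Z_\sigma\Bigr).
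\]
Then $v_n\to v$ by \eqref{t1b}. Given $b$ with $K\le b\le n$, choose $m:=\lfloor n/b\rfloor$ disjoint sets $B_1,\dots,B_m\subseteq[n]$ of size $b$, and let
\[
T_n:=\frac{\sqrt n}{m}\bigl(D(B_1)+\dots+D(B_m)\bigr).
\]
The $D(B_j)$ are independent and identically distributed, with mean $0$ and variance $v_b/b$. By Lemma~\ref{L1},
\begin{equation}\label{key}
\E[T_n\mid\pi]=S_n.
\end{equation}
In particular $\E[T_nS_n]=\E S_n^2$, so
\begin{equation}\label{pyth}
\E(T_n-S_n)^2=\E T_n^2-\E S_n^2=\frac n{mb}\,v_b-v_n.
\end{equation}

Now take $b:=\lfloor n^{1/3}\rfloor$, with $n$ large. Then $b\to\infty$ and $mb/n\to1$, so $\E T_n^2\to v$ and the right-hand side of \eqref{pyth} tends to $0$. Each summand $\eta=\sqrt n\,D(B_j)/m$ of $T_n$ is bounded by a constant times $\sqrt n/m=O(n^{-1/6})$, and $m\E\eta^2=\E T_n^2$. For each fixed complex $z$, Taylor's formula therefore gives $\E e^{z\eta}=1+(z^2/2+o(1))\E\eta^2$, whence
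\begin{equation}\label{mgf}
\E e^{zT_n}=\left(1+\frac{z^2v/2+o(1)}{m}\right)^m\to e^{z^2v/2}.
\end{equation}

\medskip
\emph{Distribution.} We have $|\E e^{\ii S_n}-\E e^{\ii T_n}|\le\E|S_n-T_n|\to0$ by \eqref{pyth}. Taking $z=\ii$ in \eqref{mgf}, we get
\[
\E e^{\ii S_n}\to e^{-v/2}=\E\exp\Bigl(\ii\sum_\sigma c_\sigma Z_\sigma\Bigr).
\]
The $c_\sigma$ are arbitrary, so the continuity theorem yields \eqref{t1a}.

\medskip
\emph{Moments.} By \eqref{key}, Jensen's inequality, and \eqref{mgf} with $z=\pm1$,
\[
\E e^{\pm S_n}\le\E e^{\pm T_n}=O(1).
\]
Applied to one pattern at a time, this shows that every absolute moment of $\sqrt n\,D_\sigma([n])$ is bounded in $n$. By H\"older's inequality, any fixed monomial in these variables has bounded second moment. It also converges in distribution to the same monomial in the $Z_\sigma$, so its expectation converges as claimed.
\end{proof}

\begin{example}
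Let $\mathcal F=\{21\}$ and $c_{21}=1$. The number of inversions has variance $n(n-1)(2n+5)/72$ \cite[Section X.6]{Feller}, so
\[
v_n=\frac1{36}+\frac7{72(n-1)}.
\]
The limit agrees with \eqref{Sigma}, because $G_{21}(x,y)=-2(x-\frac12)(y-\frac12)$. When $b$ divides $n$, the identity \eqref{pyth} reads
\[
\E(T_n-S_n)^2=\frac7{72}\left(\frac1{b-1}-\frac1{n-1}\right).
\]
Thus the block size has to tend to infinity, but it may do so slowly.
\end{example}

\begin{remark}
The limit $Z_\sigma$ is non-degenerate whenever $k=|\sigma|\ge2$, as shown in \cite[Theorem 4.4]{JNZ}. To see this, evaluate \eqref{G} at the origin:
\[
(k-1)!^2\,G_\sigma(0,0)=\ind{\sigma(1)=1}-\frac1k\ne0.
\]
Since $G_\sigma$ is continuous, $\Sigma_{\sigma,\sigma}>0$.
\end{remark}

\begin{remark}\label{Rsoft}
The covariance calculation is needed only to identify the limit. The rest of the proof uses just the convergence of $v_n$, and this already follows from \eqref{pyth}. Indeed, the left-hand side of \eqref{pyth} is non-negative, so fixing $b$ and letting $n\to\infty$ gives $\limsup_n v_n\le v_b$. Hence $v_n\to\inf_{b\ge K}v_b$. (Compare the monotonicity of the normalized variance of a $U$-statistic in \cite[Section 5]{H48}.) This limit is a non-negative quadratic form in the $c_\sigma$, being a pointwise limit of such forms, so it is the variance form of a centered Gaussian vector. Joint asymptotic normality and the convergence of all moments therefore follow without examining a single pair of overlapping occurrences.
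\end{remark}

\section{Conclusion}\label{SECconcl}

We have derived the theorem of \cite{JNZ} from two properties of random permutations: disjoint blocks are independent, and a block has the same pattern densities as the whole permutation in conditional mean. By Remark~\ref{Rsoft}, these properties alone force a Gaussian limit with convergence of all moments. Both hold for points sampled independently from any permuton, so that part of the argument carries over once $1/k!$ is replaced by $\PP(\pi_I=\sigma)$. For uniform pattern-avoiding permutations, which are also studied in \cite{JNZ}, the blocks are in general not independent and the argument does not apply.

The method as presented does not give the rate $O(n^{-1/2})$ obtained in \cite{Hofer,FMN}, and it says nothing about the lower-order fluctuations studied in \cite{EZ}. It would be interesting to know whether a refinement of the blocks can reach either.

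\end{document}
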